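\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{cite, hyperref, url}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\numberwithin{equation}{section}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\sat}{\mathrm{sat}^{*}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\title{Induced saturation for almost all posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

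\begin{abstract}
Given a finite poset $\cP$, let $\sat(n,\cP)$ be the smallest size of a maximal family $\cF\subseteq2^{[n]}$ with no induced copy of $\cP$. Two central problems are whether $\sat(n,\cP)=O(n)$ always holds, and for which posets $\sat(n,\cP)$ is bounded. In this paper, we settle both problems for typical posets. We show that almost every poset satisfies $\sat(n,\cP)=\Theta(\sqrt{n})$. Thus the conjectured linear upper bound holds for almost all posets, whereas the conjectured linear lower bound fails for almost all posets. Moreover, the unique cover twin property is known to force $\sat(n,\cP)$ to be unbounded, and we prove a converse: among the posets without this property, almost all have bounded induced saturation number.
\end{abstract}

\maketitle

\section{Introduction}
All posets in this paper are finite. An \textit{embedding} of a poset $\cP$ into a poset $\mathcal{Q}$ is a map $\varphi:\cP\to\mathcal{Q}$ such that $\varphi(v)\leq\varphi(w)$ holds exactly when $v\leq w$. Its image is an \textit{induced copy} of $\cP$. We order families of sets by inclusion, and call $\cF\subseteq2^{[n]}$ \textit{induced $\cP$-saturated} if
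\begin{itemize}
\item $\cF$ is \textit{induced $\cP$-free}, that is, it contains no induced copy of $\cP$, and
\item no family $\cF'$ with $\cF\subsetneq\cF'\subseteq2^{[n]}$ is induced $\cP$-free.
\end{itemize}
The minimum size of such a family is the \textit{induced saturation number} $\sat(n,\cP)$.

Saturation in the Boolean lattice goes back to Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi, and Patk\'os~\cite{gerbner}. The induced version is due to Ferrara, Kay, Kramer, Martin, Reiniger, Smith, and Sullivan~\cite{ferrara}. Much of the later work has been guided by a conjecture and a question of Keszegh, Lemons, Martin, P\'alv\"olgyi, and Patk\'os~\cite{keszegh}.

\begin{conjecture}[\cite{keszegh}]
\label{cje}
For every poset $\cP$, either $\sat(n,\cP)$ is bounded, or $\sat(n,\cP)\geq n+1$ for all $n$.
\end{conjecture}

\begin{question}[\cite{keszegh}]
\label{que}
Does $\sat(n,\cP)=O(n)$ hold for every poset $\cP$?
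\end{question}

The general bounds are far from these predictions. Freschi, Piga, Sharifzadeh, and Treglown~\cite{freschi} proved that an unbounded induced saturation number is at least $\min\{2\sqrt{n},n/2+1\}$. Bastide, Groenland, Ivan, and Johnston~\cite{bastide} gave a polynomial upper bound, which becomes $O(n^{\lvert\cP\rvert-1})$ by a result of Fl\'idr, Ivan, and Jaffe~\cite{flidr}. The order of magnitude has been found for posets that are very small or highly structured. Liu~\cite{liu} obtained a linear upper bound for the complete bipartite posets $\mathcal{K}_{s,t}$. Ivan and Jaffe showed that the growth is linear for all complete multipartite posets other than chains~\cite{sums}, determined the exact value for the diamond~\cite{diamond}, and completed the list of posets on at most four elements~\cite{four}. In all these cases the answer is bounded or linear.

Our first result determines the order of magnitude for almost all posets.

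\begin{theorem}
\label{thm1}
The proportion of posets $\cP$ on $[p]$ that satisfy $\sat(n,\cP)=\Theta(\sqrt{n})$ tends to $1$ as $p\to\infty$.
\end{theorem}

Here $\cP$ is fixed while $n\to\infty$, and the implied constants may depend on $\cP$. Theorem~\ref{thm1} answers Question~\ref{que} affirmatively for almost all posets. It also shows that almost every poset is a counterexample to Conjecture~\ref{cje}, and that the bound of Freschi et al.\ has the typical order of growth.

The other main problem in the area is to tell which posets have bounded induced saturation number, see~\cite{keszegh,gluing,four}. Call two elements $u<u'$ \textit{clones} if every other element is related to $u$ in the same way as to $u'$. Having no clones is equivalent to the \textit{unique cover twin property} (UCTP), as formulated in~\cite{gluing}. Ferrara et al.~\cite{ferrara} showed that the UCTP forces $\sat(n,\cP)$ to be unbounded when $\lvert\cP\rvert\geq2$. The converse is false, as witnessed by the disjoint union of two $2$-element chains~\cite{keszegh} and by many linear sums~\cite{gluing}. Our second result says that such examples are exceptional.

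\begin{theorem}
\label{thm2}
Among the posets on $[p]$ without the UCTP, the proportion of those with $\sat(n,\cP)=O(1)$ tends to $1$ as $p\to\infty$.
\end{theorem}

Both theorems follow from a stronger, deterministic statement. Consider a poset whose Hasse diagram has $h\in\{2,3\}$ \textit{layers} $L_1,\dots,L_h$, with every edge going upwards from some $L_i$ to $L_{i+1}$. The layers $L_i$ and $L_{i+1}$ are \textit{adjacent}.

\begin{definition}
\label{generic}
Such a poset $\cP_0$ with $p$ elements is \textbf{generic} if all its layers have size at least $p/5$ and the following hold.
\begin{itemize}
\item[(G1)] For every layer $L$ and any two distinct elements from layers adjacent to $L$, each of the four patterns of comparability with these two elements is realized by at least $p/100$ elements of $L$.
\item[(G2)] Between any two sets of size at least $\sqrt{p}$ in adjacent layers there is both a comparable and an incomparable pair.
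\item[(G3)] If $X\subseteq\cP_0$ and $\lvert\cP_0\backslash X\rvert\leq p^{2/3}$, then every embedding of $X$ into $\cP_0$ fixes all but at most $p^{2/3}$ elements of $X$.
\end{itemize}
\end{definition}

A \textit{blow-up} of $\cP_0$ is obtained by replacing each element with a nonempty chain, where elements of different chains inherit their relation from $\cP_0$. An element whose chain has size one is \textit{single}.

\begin{theorem}
\label{thm3}
There is an absolute constant $p_0$ such that the following hold for every generic poset $\cP_0$ with $p\geq p_0$ elements.
\begin{itemize}
\item[(a)] $\sat(n,\cP_0)=\Theta(\sqrt{n})$.
\item[(b)] If $\cP\neq\cP_0$ is a blow-up of $\cP_0$ in which some element of $L_1$ and some element of $L_h$ are single, then $\sat(n,\cP)=O(1)$.
\end{itemize}
\end{theorem}

In particular, cloning any one element of a large generic poset makes its induced saturation number bounded. Question~\ref{que} for arbitrary posets, and a complete description of the bounded case, remain open.

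As in~\cite{liu}, we split the ground set into a part $K$ of bounded size and a remainder $\Omega$, and treat a set $S$ according to the size of $S\cap K$. We place incomplete copies of $\cP$ on the edges of a hypergraph of large girth on $K$. Each of them tests a property of $S\cap\Omega$, and $S$ completes one of them unless $S\cap\Omega$ belongs to a short list. The main difficulty is to show that these overlapping pieces do not combine into a copy of $\cP$.

Section~\ref{tools} develops this construction in general. The two parts of Theorem~\ref{thm3} are proved in Sections~\ref{root} and~\ref{constant}, and Section~\ref{typical} deduces Theorems~\ref{thm1} and~\ref{thm2}.

\subsection*{Notations}
We write $[n]=\{1,\dots,n\}$ and $A^{c}=[n]\backslash A$. A set \textit{misses} another set if they are disjoint, and \textit{meets} it otherwise. The \textit{dual} of a poset is obtained by reversing its order. The dual of a generic poset is generic.

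\section{Gadgets for generic posets}
\label{tools}
In Sections~\ref{tools}--\ref{constant}, $\cP_0$ is a generic poset with $p$ elements, where $p$ exceeds a sufficiently large absolute constant, and $\cP$ is either $\cP_0$ or a blow-up as in Theorem~\ref{thm3}(b). We refer to the elements of $\cP_0$ as \textit{points}. Each $v\in\cP$ lies \textit{over} a point $\bar v$, and $\lambda(v)$ is the index of the layer of $\bar v$. We identify each point with one element of its chain, so that $\cP_0\subseteq\cP$. We also fix a single point $x\in L_1$.

We record two consequences of (G1). First, if $h=3$, then all of $L_1$ lies below all of $L_3$. Second, any two distinct points are \textit{distinguished} by at least $p/100$ other points, meaning that those points are related to them in different ways. For points in different layers, one can use the points that cover the point in the lower layer. In particular, $\cP_0$ has no clones.

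\subsection{Codes and gadgets}
A \textit{model} is a poset obtained from $\cP$ by deleting at most one element and adding at most one relation $v<w$, where $\lambda(w)=\lambda(v)+1$. A \textit{code} for a model $\cM$ on a set $Q$ is an embedding $e:\cM\to2^{Q}$ with the following properties.
\begin{itemize}
\item[(C1)] Every \textit{codeword} $e(v)$ satisfies $2\leq\lvert e(v)\rvert\leq\lvert Q\rvert-2$.
\item[(C2)] For every $\kappa\in Q$ and every layer, after discarding the elements over at most two points, either all or none of the remaining elements $v$ of that layer satisfy $\kappa\in e(v)$.
\end{itemize}

\begin{lemma}
\label{code}
Every model $\cM$ has a code. Suppose in addition that the deleted element is $x$, and that the upper end of the added relation, if there is one, is not above $x$ in $\cP$. Then we may also require:
\begin{itemize}
\item[(C3)] for every $\kappa\in Q$ there is a point $y\in L_2$ with $y>x$ such that $\kappa\notin e(v)$ for all $v$ over $y$.
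\end{itemize}
\end{lemma}
\begin{proof}
For $v,w\in\cM$ with $v\not\leq w$, let
\[
U_{v,w}:=\{z\in\cM:z\geq v\}\cup\{z\in\cM:\lambda(z)>\lambda(v)\text{ and }z\not\leq w\}.
\]
This is an up-set that contains $v$ but not $w$. In the layers up to $\lambda(v)$ it contains only elements over $\bar v$. Since $\lambda(w)\leq\lambda(v)+1$, in the higher layers it omits only elements over $\bar w$.

Take one coordinate for each pair $(v,w)$, and put it into $e(z)$ exactly when $z\in U_{v,w}$. This gives an embedding satisfying (C2). As $\cM$ has neither a least nor a greatest element, no codeword is empty or full. Duplicating every coordinate therefore gives (C1).

For (C3), note that if $\lambda(v)\geq2$, then $U_{v,w}$ meets the second layer in at most one chain. If $\lambda(v)=1$, use (G1) to choose $y\in L_2$ above $x$ but not above $\bar v$. Let $w'$ be the top element over $y$, and use $U_{v,w}\cap U_{v,w'}$ in place of $U_{v,w}$. This up-set contains $v$, omits $w$ and all elements over $y$, and still satisfies (C2).
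\end{proof}

Duplicating further coordinates preserves (C1)--(C3), so finitely many codes can always be given the same length.

\begin{definition}
\label{gadget}
A \textbf{gadget} is a family $\cA\subseteq2^{[n]}$ together with a \textbf{support} $Q\subseteq[n]$, a model, a code $e$ for this model on $Q$, and at most ten \textbf{special} points, subject to the following conditions.
\begin{itemize}
\item Both ends of the added relation, if there is one, lie over special points.
\item Each $F\in\cA$ satisfies $F\cap Q=e(v)$ for some $v$, called the \textbf{role} of $F$. If $\cP\neq\cP_0$, then different members have different roles.
\item The members whose roles do not lie over special points form the \textbf{core}. If $F,G$ belong to the core and have roles $v,w$, then $F\subsetneq G$ if and only if $v<w$ in $\cP$.
\end{itemize}
\end{definition}

Complementing all members of a gadget for the dual of $\cP$ gives a gadget for $\cP$. We say that a set $F$ is \textit{flat} on $Q$ if $\lvert F\cap Q\rvert\leq1$ or $\lvert Q\backslash F\rvert\leq1$. By (C1), no member of a gadget is flat on its own support.

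\subsection{Locating a copy of $\cP$}
Inclusions between members of different gadgets will have bounded complexity, in the following sense. A relation is \textit{$t$-simple} on a set of pairs $(F,G)$ if, on these pairs, it agrees with a Boolean combination of at most $t$ inequalities $\alpha(F)\leq\beta(G)$, where the $\alpha$ and $\beta$ are arbitrary real-valued functions. We say \textit{simple} when $t$ is bounded by an absolute constant, independent of $\cP$ and $n$. Every condition on $F$ alone or on $G$ alone is simple. So are equalities $\alpha(F)=\beta(G)$, and Boolean combinations of boundedly many simple relations.

\begin{remark}
\label{rem1}
Number the elements of $\cP$ so that each layer is an interval, and each chain of the blow-up is an interval listed in increasing order. The following two relations are simple.
\begin{itemize}
\item[(i)] The relation $\kappa\in e(w)$, where $F$ determines a code $e$ and a coordinate $\kappa$, and $G$ determines $w$. Indeed, by (C2) the up-set $\{w:\kappa\in e(w)\}$ is a union of at most $15$ intervals, whose endpoints are functions of $F$.
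\item[(ii)] The relation $e(v)\subseteq e(w)$, on pairs for which $F$ and $G$ determine codewords $e(v)$ and $e(w)$ of the same gadget, at least one of them over a special point. Indeed, index the special points of each gadget by numbers in $[10]$. If $\bar v=\bar w$, we compare the numbers of $v$ and $w$. Otherwise, it suffices to know how each of $\bar v,\bar w$ is related to each special point, and whether $v,w$ are the ends of the added relation.
\end{itemize}
\end{remark}

A family $\cG$ is \textit{admissible} if it is a disjoint union of gadgets and, among any $p$ of its members, inclusion is simple on the pairs that do not lie in a common core. The next lemma shows that a copy of $\cP$ in such a family lies almost entirely in one gadget.

\begin{lemma}
\label{local}
Let $\cG$ be admissible and let $\varphi:\cP\to\cG$ be an embedding. Then there are a gadget $\cA$ of $\cG$, with support $Q$ and code $e$, and a set $X$ of all but at most $2p^{2/3}$ points, such that for every $v\in X$ the set $\varphi(v)$ lies in the core of $\cA$ and has a role over $v$. Moreover, the following hold for every $a\in\cP$.
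\begin{itemize}
\item[(i)] If $\varphi(a)\cap Q=e(w)$, then $\bar w=\bar a$.
\item[(ii)] Let $Y\subseteq X$ lie in one layer, and let $\varphi(v)\backslash Q$ be the same for all $v\in Y$. If $a$ is comparable with at least three points of $Y$ and incomparable with at least three, then $\varphi(a)$ is not flat on $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Given sets $Y,Y'$ and an inequality $\alpha(a)\leq\beta(b)$, there are subsets of $Y$ and $Y'$ of at least half their sizes between which the inequality has a constant truth value. To see this, let $\mu$ be a median of $\alpha$ on $Y$. If at least half of $Y'$ has $\beta\geq\mu$, take $\{\alpha\leq\mu\}$ and $\{\beta\geq\mu\}$. Otherwise take $\{\alpha\geq\mu\}$ and $\{\beta<\mu\}$. (This is an elementary instance of the homogeneity of semi-algebraic relations~\cite{alon}.)

Let $t$ be the constant given by admissibility for $\varphi(\cP_0)$, and put $m:=2^{t}\sqrt{p}$. Halving $t$ times and applying (G2), we obtain:
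\begin{itemize}
\item[$(*)$] if $Y$ and $Y'$ are sets of at least $m$ points in adjacent layers, then $\varphi(a)$ and $\varphi(b)$ lie in a common core for some $a\in Y$ and $b\in Y'$.
\end{itemize}
Partition the points into classes according to the core containing their image, where a point whose image lies in no core forms its own class. Order the classes linearly. Choose a class $X_0$ such that at least half of $L_2$ lies in $X_0$ or earlier classes, and at least half lies in $X_0$ or later classes. By $(*)$, each layer adjacent to $L_2$ has fewer than $m$ points in earlier classes and fewer than $m$ in later classes. Applying $(*)$ to $X_0\cap L_1$ and $L_2\backslash X_0$, we get $\lvert L_2\backslash X_0\rvert<m$. Thus $X_0$ omits at most $5m\leq p^{2/3}$ points, and it is mapped into the core of some gadget $\cA$.

For $a\in X_0$, let $\pi(a)$ be the point under the role of $\varphi(a)$. Suppose $\pi(a)=\pi(b)$ for some $a\neq b$. A point of $X_0$ can distinguish $a$ and $b$ only if it lies in the same fibre of $\pi$. This fibre is an antichain if $\cP=\cP_0$, and otherwise it is a chain, hence of size at most three. So at most $5m+1$ points distinguish $a$ and $b$, a contradiction. Therefore $\pi$ is injective, and by Definition~\ref{gadget} it is an embedding. By (G3), we may take $X$ to be its set of fixed points.

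For (i), note that the points of $X$ are not special. Hence, for $v\in X$, the relation $a<v$ implies $\bar w\leq v$, and $a>v$ implies $\bar w\geq v$. By (G1), $a$ is comparable with at least two points of $X$ in each layer adjacent to its own, which forces $\lambda(w)=\lambda(a)$. If $\bar w\neq\bar a$, then (G1) gives a point of $X$ in an adjacent layer that is comparable with $a$ but not with $\bar w$, a contradiction.

For (ii), suppose $\varphi(a)\cap Q\subseteq\{\kappa\}$. By (C1), $\varphi(a)$ contains no $\varphi(v)$ with $v\in Y$. The inclusion $\varphi(a)\subseteq\varphi(v)$ holds for all $v\in Y$, or for none, or exactly for those with $\kappa\in\varphi(v)$. By (C2), each option contradicts the assumption on $a$. The case $Q\backslash\varphi(a)\subseteq\{\kappa\}$ is symmetric.
\end{proof}

We call $\cA$ the \textit{host} of $\varphi$.

\subsection{Templates}
To arrange the supports we need a sparse hypergraph with no large independent set. We obtain it by the deletion method of Erd\H{o}s and Hajnal~\cite{hajnal}.

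\begin{proposition}
\label{hyper}
For all $k,q,p\geq2$ there are a finite set $K$ with $\lvert K\rvert>2q$ and pairwise disjoint collections $\cE_1,\dots,\cE_k$ of $q$-subsets of $K$, called edges, such that
\begin{itemize}
\item every subset of $K$ of size at least $\lvert K\rvert/2$ contains an edge from each $\cE_j$, and
\item the incidence graph between $K$ and the edges has no cycle of length at most $2p$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $N=\lvert K\rvert$ be large. For each $j$, choose $M=\lceil N\log N\rceil$ edges independently and uniformly at random. A fixed set of size at least $N/2$ contains a random edge with probability at least $3^{-q}$. By Chernoff's inequality, with probability at least $1-k2^{N}\exp(-3^{-q}M/8)=1-o(1)$, each such set contains at least $3^{-q}M/2>N$ edges of each $\cE_j$.

The expected number of cycles of length $2i$ in the incidence graph is at most $(kM)^{i}N^{i}(q/N)^{2i}=O((\log N)^{i})$. So with probability $1-o(1)$ there are fewer than $N$ cycles of length at most $2p$. Delete one edge from each of them. This also removes repeated edges.
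\end{proof}

From now on $[n]$ is a disjoint union $K\cup\Omega$, and the \textit{trace} of $F\subseteq[n]$ is $F\cap\Omega$. A \textit{template} for $\cP$ consists of
\begin{itemize}
\item a model $\cM$ in which $x$ is deleted, with a code $e$ satisfying (C3),
\item at most ten special points in $L_1\cup L_2$, including the ends of the added relation, with some of the special points in $L_2$ designated as \textit{probes}, and
\item a nonempty list of pairwise incomparable subsets of $\Omega$ for each point other than $x$.
\end{itemize}
A point is \textit{large} if it is above $x$ or is a probe, and \textit{small} otherwise. Elements of $\cM$ inherit this attribute, and their list, from their points. By default, the list of a large point is $\{\Omega\}$ and that of a small point is $\{\emptyset\}$. We shall depart from the default only at special points and at small points of $L_2$. When $\cP\neq\cP_0$, every list will have one entry.

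To \textit{place} the template on $Q\subseteq K$, identify $Q$ with the coordinates of $e$, and take the sets
\[
e(v)\cup\tau\quad(v\text{ small}),\qquad e(v)\cup(K\backslash Q)\cup\tau\quad(v\text{ large}),
\]
for all $v\in\cM$ and all $\tau$ in the list of $v$. The large elements form an up-set, so the intersections of these sets with $K$ form an induced copy of $\cM$. Moreover, if $v<w$ lie over non-special points, then $v$ has the list $\{\emptyset\}$, or $w$ has the list $\{\Omega\}$, or they have the same one-entry list. Hence the result is a gadget.

Suppose we are given finitely many templates for $\cP$ and for its dual, with codes of a common length $q$. Apply Proposition~\ref{hyper} with one collection $\cE_j$ for each template, and place each template on all edges of its collection. For the templates of the dual, complement all the resulting sets. We call the gadgets obtained from $\cP$ \textit{lower gadgets}, and the complemented ones \textit{upper gadgets}. Note that $K$ depends only on $p$, $q$, and the number of templates.

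A set $F\subseteq[n]$ is \textit{small} if $F\cap K$ is contained in an edge, and \textit{large} if $F^{c}$ is small. In the next two lemmas, $\cG$ is the union of all lower and upper gadgets, and possibly of further pairwise disjoint gadgets whose members satisfy $F\cap K\in\{\emptyset,K\}$. Every member of $\cG$ is small or large. Since two edges share at most one element, every member is flat on every edge other than its own support. In particular, the gadgets are pairwise disjoint.

\begin{lemma}
\label{simple}
Among any $p$ members of $\cG$, the relation $F\cap K\subseteq G\cap K$ is simple on the pairs that do not lie in a common core.
\end{lemma}
\begin{proof}
If $F\cap K$ or $G\cap K$ is $\emptyset$ or $K$, the relation is decided by conditions on $F$ alone and on $G$ alone. Belonging to the same gadget is an equality, and in that case Remark~\ref{rem1}(ii) applies.

Now let $F$ and $G$ be supported on different edges. By (C1) and $\lvert K\rvert>2q$, we have $F\cap K\subseteq G\cap K$ if and only if $F$ is small, $G$ is large, and the two supports have no common element in $F\backslash G$.

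At most $p$ supports are involved, so their incidence graph is a forest. Root each component at a support. Unless the support of $F$ is a root, let $\kappa(F)\in K$ be its parent, and let $Q'(F)$ be the parent of $\kappa(F)$. The supports of $F$ and $G$ intersect in exactly three cases:
\begin{itemize}
\item $\kappa(F)=\kappa(G)$, and this is their common element;
\item $Q'(F)$ is the support of $G$, and the common element is $\kappa(F)$;
\item $Q'(G)$ is the support of $F$, and the common element is $\kappa(G)$.
\end{itemize}
Each case is defined by an equality. The conditions $\kappa(F)\in F$ and $\kappa(G)\in G$ concern one set only. The conditions $\kappa(F)\in G$ in the second case and $\kappa(G)\in F$ in the third are simple by Remark~\ref{rem1}(i).
\end{proof}

\begin{lemma}
\label{intruder}
Suppose that $\cG$ is admissible, and that the host of an embedding $\varphi:\cP\to\cG$ is a lower gadget $\cA$ with support $Q$. Then, for every $a\neq x$, the set $\varphi(a)$ belongs to $\cA$ and has a role over $\bar a$. The set $\varphi(x)$ is small and misses $Q$.
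\end{lemma}
\begin{proof}
Let $X$ be as in Lemma~\ref{local}, and let $a\neq x$. If $\lambda(a)=2$, put $Y:=X\cap L_1$. Otherwise put $Y:=\{v\in X\cap L_2:v>x\}$. The points of $Y$ have default lists, and are all small or all large. By (G1) and Lemma~\ref{local}(ii), $\varphi(a)$ is not flat on $Q$, so it belongs to $\cA$. Its role lies over $\bar a$ by Lemma~\ref{local}(i).

Since $\varphi(x)\subseteq\varphi(y)$ for every point $y>x$, property (C3) now shows that $\varphi(x)$ misses $Q$. Every large member of $\cG$ meets $Q$, so $\varphi(x)$ is small.
\end{proof}

\begin{remark}
\label{rem2}
Let $S$ miss the support of a lower gadget. Then $S$ contains no member of the gadget. It is contained in a large member exactly when its trace is contained in the trace of that member. It is contained in a small member exactly when, in addition, $S\cap K=\emptyset$. By Proposition~\ref{hyper}, if $\lvert S\cap K\rvert\leq\lvert K\rvert/2$, then every template for $\cP$ is placed on some edge that $S$ misses.
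\end{remark}

\section{A square-root upper bound for $\sat(n,\cP_0)$}
\label{root}
In this section $\cP=\cP_0$, and $n$ is sufficiently large in terms of $\cP$.

\subsection{Construction of an induced $\cP$-free family}
Write $\lvert\Omega\rvert=st+r$, where $s=\lceil\sqrt{\lvert\Omega\rvert}\rceil$ and $1\leq r\leq s$. Arrange $\Omega$ in two grids, the first with $s$ rows and $t$ columns, and the second with one row and $r$ columns. The rows and columns of both grids are called \textit{lines}. There are at most $3s+1$ lines, and they fall into four \textit{classes} according to grid and direction. Consider the following eight \textit{tests} on a set $\tau\subseteq\Omega$.
\begin{itemize}
\item[(T1)] For each class: $\tau$ meets two distinct lines of the class and misses a line of the class.
\item[(T2)] For each grid: $\tau$ meets a row, misses a row, and misses a column of the grid.
\item[(T3)] $\tau$ meets each of the first two rows and each of the first two columns of the first grid.
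\item[(T4)] $\tau$ meets a row of each grid.
\end{itemize}

\begin{lemma}
\label{tests}
A set $\tau\subseteq\Omega$ passes none of the tests if and only if it is empty or a line.
\end{lemma}
\begin{proof}
A line lies in one grid, meets exactly one line of its own class, and meets all lines of the other class of its grid. So it passes no test, and neither does $\emptyset$.

Conversely, let $\tau\neq\emptyset$ pass no test. By (T4) it lies in one grid. By (T1) it meets either exactly one row or all rows of this grid, and likewise for columns. If it meets one row and all columns, or one column and all rows, then it is a line. In the remaining cases, either it misses both a row and a column, or it meets all rows and all columns of a grid with at least two of each. It then passes (T2) or (T3), respectively.
\end{proof}

Each test consists of at most four conditions, the $j$-th of which says that $\tau$ meets, or that $\tau$ misses, some line from a given subset $\cL_j$ of a class. In (T1) the lines in the first two conditions must be distinct.

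We build one template for each test. Using (G1), choose distinct probes $y_j\in L_2$, with $y_j>x$ for a ``misses'' condition and $y_j\not>x$ for a ``meets'' condition. The list of $y_j$ is $\{\Omega\backslash\ell:\ell\in\cL_j\}$. For (T2)--(T4), the model is $\cP\backslash\{x\}$, and all other lists are default.

For (T1) we use one more special point $x'\in L_1\backslash\{x\}$, and choose the probes so that $y_1\not>x'$ and $y_2>x'$. The model is $\cP\backslash\{x\}$ with the relation $x'<y_1$ added. The list of $x'$, and of every small point above $x'$, is the class of lines being tested.

Build the same eight templates for the dual of $\cP$, and let $\cG$ be the union of the resulting lower and upper gadgets. The models and codes depend only on $\cP$, and hence so does $K$. Observe that the trace of every small member of $\cG$ is empty or a line, and that the trace of every large member is the complement in $\Omega$ of such a set.

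\begin{lemma}
\label{free1}
The family $\cG$ is induced $\cP$-free.
\end{lemma}
\begin{proof}
Inclusion between two of these traces is determined by whether each is complemented, by the class of its line (if it has one), and by whether the two lines coincide. It is therefore simple, and $\cG$ is admissible by Lemma~\ref{simple}.

Suppose that $\varphi:\cP\to\cG$ is an embedding. By duality we may assume that its host is a lower gadget, so Lemma~\ref{intruder} applies. Let $\tau$ be the trace of the small set $\varphi(x)$, and let $\Omega\backslash\ell_j$ be the trace of $\varphi(y_j)$. By Remark~\ref{rem2}, $\tau$ misses $\ell_j$ if and only if $y_j>x$. Hence the lines $\ell_j$ witness all conditions of the test that belongs to the host.

If this test is of type (T1), let $\ell$ be the trace of $\varphi(x')$. The added relation gives $\varphi(x')\cap K\subseteq\varphi(y_1)$, whereas $\varphi(x')\not\subseteq\varphi(y_1)$. So $\ell$ meets $\ell_1$, which means $\ell=\ell_1$. On the other hand, $\varphi(x')\subseteq\varphi(y_2)$ shows that $\ell$ misses $\ell_2$. Thus $\ell_1\neq\ell_2$.

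In every case $\tau$ passes a test. As $\tau$ is empty or a line, this contradicts Lemma~\ref{tests}.
\end{proof}

\subsection{Sets that create an induced copy of $\cP$}
\begin{lemma}
\label{block1}
Let $S\subseteq[n]$ satisfy $\lvert S\cap K\rvert\leq\lvert K\rvert/2$, and suppose that its trace $\tau$ is neither empty nor a line. Then $\cG\cup\{S\}$ contains an induced copy of $\cP$.
\end{lemma}
\begin{proof}
By Lemma~\ref{tests}, $\tau$ passes some test, with witnessing lines $\ell_j$. Take a lower gadget for this test whose support misses $S$, and select one member for each role. For $y_j$, select the member with trace $\Omega\backslash\ell_j$. In the case of (T1), select the trace $\ell_1$ for $x'$ and for all small points above it. No other role offers a choice.

The selected traces are monotone along $\cP\backslash\{x\}$, where for (T1) we use $\ell_1\cap\ell_2=\ell_1\cap\ell_3=\emptyset$. The added relation $x'<y_1$ is not realized, as $\ell_1\not\subseteq\Omega\backslash\ell_1$. So the selected sets form an induced copy of $\cP\backslash\{x\}$.

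The trace selected for each point above $x$ contains $\tau$. The trace selected for any other point is $\emptyset$, or $\Omega\backslash\ell_j$ for a line $\ell_j$ that $\tau$ meets, or $\ell_1$ in the case of (T1). None of these contains $\tau$; in the last case this is because $\tau$ meets $\ell_2$. By Remark~\ref{rem2}, $S$ completes the copy in the position of $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}(a)}
\begin{proof}[Proof of Theorem~\ref{thm3}(a)]
By Lemma~\ref{free1}, $\cG$ extends to an induced $\cP$-saturated family $\cF$. Let $S\in\cF$. If $\lvert S\cap K\rvert\leq\lvert K\rvert/2$, then $S\cap\Omega$ is empty or a line by Lemma~\ref{block1}. Otherwise the same holds for $\Omega\backslash S$, by duality. Consequently,
\[
\sat(n,\cP)\leq\lvert\cF\rvert\leq2^{\lvert K\rvert}\left(3\lceil\sqrt{n}\rceil+2\right).
\]

The lower bound follows from~\cite{ferrara,freschi}, and we recall the argument. Let $\cF$ be any induced $\cP$-saturated family, and let $i\in[n]$. As $\cP$ has no greatest element, $[n]\in\cF$. So there is a minimal $A\in\cF$ containing $i$. Suppose that no $B\in\cF$ satisfies $A\backslash B=\{i\}$. Then $A\backslash\{i\}\notin\cF$, and this set is related to every member of $\cF\backslash\{A\}$ in the same way as $A$. The copy of $\cP$ that it creates cannot use $A$, since $\cP$ has no clones. Replacing $A\backslash\{i\}$ with $A$ then gives a copy inside $\cF$, a contradiction.

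Thus every singleton is a difference of two members of $\cF$. Freschi et al.~\cite{freschi} proved that any family with this property has size at least $\min\{2\sqrt{n},n/2+1\}$.
\end{proof}

\section{A constant upper bound for blow-ups}
\label{constant}
Now let $\cP\neq\cP_0$. We shall construct an induced $\cP$-free family and a set $R$ containing all but boundedly many elements of $[n]$, such that every set that splits $R$ creates a copy of $\cP$. Here $S$ \textit{splits} $R$ if $\emptyset\neq S\cap R\neq R$. The link between boundedness and families that do not separate the ground set comes from~\cite{ferrara,keszegh}.

\subsection{Construction of an induced $\cP$-free family}
Let $u<u'$ be the top two elements of a chain of size at least two in the blow-up. Let $b$ be the top element over a point of $L_2$ that is not above $x$. We partition $\Omega$ into $R$ and eight sets $C_i,D_i$ with $i\in[4]$, whose sizes are the lengths of the codes below.

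For $i\in\{1,2\}$, let $c_i$ be a code on $C_i$ for $\cP\backslash\{u'\}$. Let $d_i$ be a code on $D_i$ for the model obtained from $\cP$ by adding $x<b$. Put
\[
A_i:=c_i(u)\cup d_i(x)\cup R\quad\text{and}\quad Z_i:=C_i\cup d_i(b)\cup R,
\]
so that $A_i\subsetneq Z_i$. We define two gadgets.
\begin{itemize}
\item The gadget $\cC_i$ has support $C_i$ and special point $\bar u$. Its member with role $u$ is $A_i$. For $v\notin\{u,u'\}$, its member with role $v$ is $c_i(v)$ if $\lambda(v)\leq\lambda(u)$, and $c_i(v)\cup C_i^{c}$ otherwise.
\item The gadget $\cD_i$ has support $D_i$ and special points $x$ and $\bar b$. It has no member with role $x$ or $b$. For every other $v$, its member with role $v$ is $d_i(v)$ if $\lambda(v)=1$ or $v<b$, and $d_i(v)\cup D_i^{c}$ otherwise.
\end{itemize}
For $i\in\{3,4\}$, define $A_i,Z_i,\cC_i,\cD_i$ in the same way for the dual of $\cP$, and then complement all members of $\cC_i$ and $\cD_i$. The sets $A_i$ and $Z_i$ themselves are not complemented. Thus $Z_i\cap Z_j=R$ whenever $i\neq j$.

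Next, we define a template with model $\cP\backslash\{x\}$ for every $\sigma\notin\{Z_1,Z_2\}$ with $R\subseteq\sigma\subseteq\Omega$. Its special points are distinct points of $L_2$, chosen as follows.
\begin{itemize}
\item[(S1)] There are two probes not above $x$, with lists $\{\Omega\backslash Z_3\}$ and $\{\Omega\backslash Z_4\}$.
\item[(S2)] For each $W\in\{A_1,A_2,Z_1,Z_2\}$ with $W\neq\sigma$, choose $z$ in the symmetric difference of $W$ and $\sigma$, and note that $z\notin R$. There is a probe with list $\{\Omega\backslash\{z\}\}$, which is above $x$ if and only if $z\notin\sigma$.
\item[(S3)] If $\sigma=A_i$ with $i\in\{1,2\}$, there is a small special point with list $\{Z_i\}$.
\end{itemize}
All other lists are default. The templates for the dual are defined in the same way, with the indices $1,2$ and $3,4$ interchanged.

The number of templates and their codes do not depend on $n$. Hence neither does $\lvert R^{c}\rvert$, and we take $n$ large enough that $R\neq\emptyset$. Let $\cG$ be the union of the lower gadgets, the upper gadgets, and the eight gadgets $\cC_i,\cD_i$.

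The small members of lower and upper gadgets have traces $\emptyset$, $Z_1$, $Z_2$, or $\{z\}$ with $z\notin R$. Their large members have traces $\Omega$, $\Omega\backslash Z_3$, $\Omega\backslash Z_4$, or $\Omega\backslash\{z\}$ with $z\notin R$. Apart from $A_1$ and $A_2$, the small members of the other gadgets are subsets of their supports. This gives the following.

\begin{remark}
\label{rem3}
No member of $\cG$ splits $R$. Moreover, the statements below and their duals hold.
\begin{itemize}
\item[(i)] Every small member of $\cG$ equals $A_1$ or $A_2$, or has trace $Z_1$ or $Z_2$, or misses one of $Z_3$ and $Z_4$.
\item[(ii)] For $i\in\{1,2\}$, every member of $\cG\backslash\cC_i$ is flat on $C_i$.
\item[(iii)] For $i\in\{1,2\}$, every member of $\cG\backslash\cD_i$ is flat on $D_i$, except for $A_i$ and the members with trace $Z_i$. These meet $D_i$ in $d_i(x)$ and $d_i(b)$, respectively.
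\end{itemize}
\end{remark}

\begin{lemma}
\label{free2}
The family $\cG$ is induced $\cP$-free.
\end{lemma}
\begin{proof}
We first check that $\cG$ is admissible, by considering inclusion separately on $K$, on $R$, and on each $C_i$ and $D_i$. Lemma~\ref{simple} deals with $K$, and on $R$ every member is empty or full. On $C_i$ or $D_i$, each member is flat or restricts to a codeword. By Remark~\ref{rem3}, this codeword lies over a special point unless the member is in the core of the corresponding gadget. Two flat sets can be compared by testing whether their exceptional elements are equal. A flat set and a codeword are handled by (C1) and Remark~\ref{rem1}(i). Two codewords, one of them over a special point, are handled by Remark~\ref{rem1}(ii). So $\cG$ is admissible.

Suppose that $\varphi:\cP\to\cG$ is an embedding, and let $X$ be given by Lemma~\ref{local}. Up to duality, there are three cases.

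\smallskip\noindent
\textbf{Case 1:} The host is a lower gadget, built from the template of some $\sigma$.\\
By Lemma~\ref{intruder}, $F:=\varphi(x)$ is small and misses the support, and for each special point $y$ the set $\varphi(y)$ is a member of the host with the listed trace. We go through the options in Remark~\ref{rem3}(i), using Remark~\ref{rem2}.

If $F$ misses $Z_3$ or $Z_4$, then $F\subseteq\varphi(y)$ for one of the probes $y$ in (S1), although $y\not>x$.

Otherwise, $F$ has a trace $W\in\{A_1,A_2,Z_1,Z_2\}$. If $W\neq\sigma$, consider the corresponding element $z$ and probe $y$ in (S2). Then $F\subseteq\varphi(y)$ if and only if $z\notin W$, while $x<y$ if and only if $z\notin\sigma$. This contradicts the choice of $z$.

If $W=\sigma$, then $F=A_i$ for some $i\in\{1,2\}$. The point $y$ in (S3) satisfies $F\subseteq Z_i\subseteq\varphi(y)$, although $y\not>x$.

\smallskip\noindent
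\textbf{Case 2:} The host is $\cC_i$ with $i\in\{1,2\}$.\\
There are more elements of $\cP$ over $\bar u$ than members of $\cC_i$ with a role over $\bar u$. By Lemma~\ref{local}(i), some $a$ over $\bar u$ has $\varphi(a)\notin\cC_i$. By Remark~\ref{rem3}(ii), $\varphi(a)$ is flat on $C_i$. In view of (G1), this contradicts Lemma~\ref{local}(ii) with $Y=X\cap L$, where $L$ is a layer adjacent to that of $u$.

\smallskip\noindent
\textbf{Case 3:} The host is $\cD_i$ with $i\in\{1,2\}$.\\
Apply Lemma~\ref{local}(ii) to $x$ with $Y=X\cap L_2$, and to the elements over $\bar b$ with $Y=X\cap L_1$. It shows that none of their images is flat on $D_i$. By Remark~\ref{rem3}(iii) and Lemma~\ref{local}(i), we have $\varphi(x)=A_i$. For the same reasons, each element over $\bar b$ is mapped either to a member of $\cD_i$ with a role over $\bar b$, or to a set with trace $Z_i$. As $\cD_i$ has no member with role $b$, the latter happens for some $a$ over $\bar b$. Then $\varphi(x)=A_i\subseteq Z_i\subseteq\varphi(a)$, although $a\not>x$.
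\end{proof}

\subsection{Sets that create an induced copy of $\cP$}
\begin{lemma}
\label{block2}
If $S\subseteq[n]$ splits $R$, then $\cG\cup\{S\}$ contains an induced copy of $\cP$.
\end{lemma}
\begin{proof}
By duality we may assume $\lvert S\cap K\rvert\leq\lvert K\rvert/2$. Put $\sigma:=(S\cap\Omega)\cup R$.

\smallskip\noindent
\textbf{Case 1:} $\sigma=Z_i$ with $i\in\{1,2\}$.\\
Map $x$ to $A_i$, map $b$ to $S$, and map every other element to the member of $\cD_i$ with that role. The images meet $D_i$ in the corresponding codewords, so every inclusion between them is a relation of the model. The added relation $x<b$ is not realized, since $R\subseteq A_i$ and $R\not\subseteq S$. Finally, if $v<w$ in $\cP$, then the image of $v$ is contained in $D_i$ or the image of $w$ contains $D_i^{c}$. So every relation of $\cP$ is realized, and the map is an embedding.

\smallskip\noindent
\textbf{Case 2:} $\sigma=A_i$ with $i\in\{1,2\}$, and $S\cap K=\emptyset$.\\
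The gadget $\cC_i$ is an induced copy of $\cP\backslash\{u'\}$. We have $S\subsetneq A_i$ and $S\cap C_i=c_i(u)$. The members of $\cC_i$ below $A_i$ lie inside $C_i$, and those above $A_i$ contain $C_i^{c}$. So $S$ is related to every member of $\cC_i\backslash\{A_i\}$ in the same way as $A_i$. Thus $S$ and $A_i$ serve as $u$ and $u'$ in an induced copy of $\cP$.

\smallskip\noindent
\textbf{Case 3:} Neither of the above holds.\\
Take a lower gadget built from the template of $\sigma$ whose support misses $S$. Its traces are $\emptyset$ over $L_1$, constant over each point of $L_2$, and $\Omega$ over $L_3$ if $h=3$. So this gadget is an induced copy of $\cP\backslash\{x\}$.

We apply Remark~\ref{rem2}. Each member with a role above $x$ has trace $\Omega$, or $\Omega\backslash\{z\}$ with $z\notin\sigma$, and hence contains $S$. No other member contains $S$. For the members with empty trace and those from (S1), this is because $S$ meets $R$. For those from (S2), it is because $z\in\sigma\backslash R\subseteq S$. For those from (S3), it is because $S\cap K\neq\emptyset$, as we are not in Case~2. Therefore $S$ completes the copy in the position of $x$.
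\end{proof}

\subsection{Proof of Theorem~\ref{thm3}(b)}
\begin{proof}[Proof of Theorem~\ref{thm3}(b)]
By Lemma~\ref{free2}, $\cG$ extends to an induced $\cP$-saturated family $\cF$. By Lemma~\ref{block2}, no member of $\cF$ splits $R$. Hence $\sat(n,\cP)\leq\lvert\cF\rvert\leq2^{\lvert R^{c}\rvert+1}$ for all large $n$, and $\lvert R^{c}\rvert$ depends only on $\cP$.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}
\label{typical}
It remains to show that almost all posets are generic. The argument for (G3) is a variant of the proof that random graphs are asymmetric~\cite{renyi}.

\begin{lemma}
\label{random}
Partition $[p]$ into $h\in\{2,3\}$ layers of size at least $p/5$. For each pair of elements in adjacent layers, decide by an independent fair coin whether it is an edge of the Hasse diagram. The resulting poset is generic with probability $1-o(1)$, uniformly over the partition.
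\end{lemma}
\begin{proof}
Each of the $O(p^{2})$ counts in (G1) is binomial with mean at least $p/20$. By Chernoff's inequality, (G1) fails with probability $o(1)$. Property (G2) fails with probability at most $2p^{2\lceil\sqrt{p}\rceil}2^{-p}=o(1)$.

When considering (G3), we may regard all of $L_1$ as lying below all of $L_3$, since this is so whenever (G1) holds. Then the relation between any two elements is either fixed or given by their own coin. Fix $X$ as in (G3), and an injection $\pi:X\to[p]$ that moves more than $p^{2/3}$ elements. The pairs $\{a,\pi(a)\}$ with $a\neq\pi(a)$ form a graph of maximum degree at most two, which is $3$-colourable. So there is a set $M$ of $\lceil p^{2/3}/9\rceil$ moved elements, all in one layer, with $\pi(M)\cap M=\emptyset$. An adjacent layer has at least $p/10$ elements $b\in X$ with $\pi(b)\notin M$.

Reveal the coins of all pairs that miss $M$. For $a\in M$ and $b$ as above, this determines the relation between $\pi(a)$ and $\pi(b)$. If $\pi$ is an embedding, the unrevealed coin of $\{a,b\}$ must match it. Hence $\pi$ is an embedding with probability at most $2^{-p^{5/3}/90}$. There are at most $(p+1)^{p}$ choices of $(X,\pi)$, so a union bound completes the proof.
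\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By the theorem of Kleitman and Rothschild~\cite{kleitman}, all but an $o(1)$ proportion of the posets on $[p]$ have a Hasse diagram with three layers, of sizes $(1/4+o(1))p$, $(1/2+o(1))p$, and $(1/4+o(1))p$, in which every edge goes upwards from one layer to the next.

Let $T$ be the number of pairs consisting of a partition of $[p]$ into three layers of size at least $p/5$ and such a diagram on these layers. By Lemma~\ref{random}, all but $o(T)$ of these pairs are generic. A generic poset determines its layers, because $L_1$ and $L_3$ are its sets of minimal and maximal elements. So these pairs give $(1-o(1))T$ distinct generic posets and only $o(T)$ other posets. Hence almost every poset on $[p]$ is generic, and Theorem~\ref{thm3}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Consider the triples $(\cP,u,u')$ in which $\cP$ is a poset on $[p]$ and $u<u'$ are clones, and let $T$ be their number. Such a triple amounts to a choice of $u$, $u'$, and an arbitrary poset on $[p]\backslash\{u'\}$. By the preceding proof, $\cP\backslash\{u'\}$ is generic for all but $o(T)$ triples.

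When $\cP\backslash\{u'\}$ is generic, Theorem~\ref{thm3}(b) gives $\sat(n,\cP)=O(1)$. In that case $u,u'$ are the only clones of $\cP$, because a generic poset has none. These triples therefore give $(1-o(1))T$ distinct posets with bounded induced saturation number, while there are only $o(T)$ other posets with clones.
\end{proof}

\begin{remark}
Lemma~\ref{random} with $h=2$ gives a bipartite version of both theorems. Let $t\leq s\leq4t$, and keep each relation of $\mathcal{K}_{s,t}$ independently with probability $1/2$. With probability tending to $1$ as $t\to\infty$, the resulting poset has induced saturation number $\Theta(\sqrt{n})$, and cloning any one of its elements makes this number bounded. In contrast, $\sat(n,\mathcal{K}_{s,t})=\Theta(n)$ by~\cite{liu,sums}.
\end{remark}

\end{document}
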